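\documentclass[11pt,reqno]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BPHZ}{\mathrm{BPHZ}}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The BPHZ theorem, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and complete proof of Hairer's analytic form of the BPHZ theorem:
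the renormalised valuation of Feynman diagrams is consistent and depends continuously on
kernels with a singularity of prescribed order. Wherever the two ends of an edge are apart,
the renormalised integrand of a graph is the kernel of that edge times the renormalised
integrand of the remaining graph. This identity reduces the theorem to one Taylor expansion
and two geometric series. Forests, Hepp sectors and flow equations are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A Feynman diagram whose edges carry singular kernels describes an integral which usually
diverges. The theorem of Bogoliubov, Parasiuk, Hepp and Zimmermann \cite{BP,Hepp,Zim} says
that a recursive subtraction of local counterterms makes it finite.
Hairer \cite[Thm~3.1]{Hai} gave this theorem a purely analytic form, in which the diagram
and the orders of the singularities are arbitrary and the conclusion is continuity with
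respect to the kernels. His proof, in the tradition of \cite{FMRS,CH}, expands the counterterms
into a sum over forests and cuts configuration space into Hepp sectors. In each sector it
regroups the forests according to their safe and unsafe members, and then counts powers
along a tree of scales. Our purpose is to prove the same statement,
Theorem~\ref{thm:main} below, without any of these steps.

We regard the renormalised integrand of a graph $G$ as a distribution $U_G$ in the positions
of \emph{all} its vertices, modulo translations. A counterterm involving an edge $e$ is
supported where the ends of $e$ coincide. Everywhere else one therefore has
\[
U_G = K_e\,U_{G-e}\;,
\]
where $K_e$ is the kernel of $e$ and $G-e$ is $G$ with that edge deleted. If $G$ is connected,
one of these identities applies at every point other than the origin, so induction controls $U_G$
on every dyadic annulus. The BPHZ prescription says that $U_G$ annihilates polynomials
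of low degree. We may thus subtract a Taylor polynomial from the test function, and after
this the contributions of the annuli are summable.

The ingredients have a long history. Factorisation away from the total diagonal, combined with
a partition of unity, is the basis of the method of Epstein and Glaser \cite{EG,PS}; see
\cite{Kel,NST} for Euclidean versions. Our summation over annuli is the one used to extend
distributions of given scaling degree across a point \cite{Ste,Mey,BF}. The link between such
extensions and BPHZ subtractions is discussed in \cite{Pra}, and the view of the BPHZ theorem as
a scaling bound for distributions is put forward in \cite{KTV}.
The closest short proof that we know is Kennedy's \cite{Ken}, which builds on \cite{CK} and
treats massive propagators in momentum space by removing the line of smallest momentum.
Polchinski's flow equation \cite{Pol} leads to a similar induction; see \cite{Duc} for a version in
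configuration space. Bruned, Laubie and Minguella \cite{BLM} recently showed that suitable sums
of Hairer's amplitudes solve that equation, referring to \cite{Hai} for the BPHZ theorem itself.

What we add is the observation that very little of these methods is needed for the full
result of \cite{Hai}. In contrast to the Epstein--Glaser construction, nothing has to be glued or
extended, since $U_G$ is given by a formula and only has to be estimated. In contrast to
\cite{Ken} and to the flow equation, there is no auxiliary family of amplitudes with a
running cutoff. The estimate uses no decomposition into irreducible pieces and no
differentiated or decorated diagrams, and it treats convergent and divergent graphs together.
Weinberg's convergence theorem \cite{Wei} is not assumed either: the form of it that is needed for
consistency comes out of the same estimate.

Section~\ref{sec:setting} recalls the definitions, which are all that we take from \cite{Hai}.
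Section~\ref{sec:main} contains the theorem and its proof, the whole of the multiscale
analysis being Proposition~\ref{prop:bound}.

\section{The BPHZ valuation}
\label{sec:setting}

Let $\bS=\R^d$. We are given a countable set of labels $\ft$, each with a degree $\deg\ft\in\R$ of
either sign, and an action $\ft\mapsto\ft^{(m)}$ of the multiindices $m\in\N^d$ such that
$\deg\ft^{(m)}=\deg\ft-|m|$. A \emph{smooth kernel assignment} is a family of smooth functions
$K_\ft\colon\bS\to\R$, supported in the unit ball, with $K_{\ft^{(m)}}=D^mK_\ft$ and
\begin{equation}\label{e:seminorm}
|K_\ft|_N=\max_{|m|\le N}\,\sup_{z\neq0}\,|z|^{|m|-\deg\ft}\,|D^mK_\ft(z)|<\infty
\qquad\text{for all }N\;.
\end{equation}
These form a space $\CK^-_\infty$, whose completion under the seminorms \eqref{e:seminorm} is
called $\CK^-_0$. Kernels in $\CK^-_0$ are smooth away from the origin. Those of positive degree
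extend continuously by $0$ to the origin.

A \emph{graph} $G=(V,E)$ is a finite directed graph with labelled edges. Multiple edges, loops
and isolated vertices are allowed. For an edge $e$ from $e_-$ to $e_+$ with label $\ft$, and for
$x\in\bS^V$, we write $K_e=K_\ft$, $a_e=\deg\ft$ and $x_e=x_{e_+}-x_{e_-}$. We also set
\[
K^B(x)=\prod_{e\in B}K_e(x_e)\quad(B\subset E)\;,\qquad
\deg G=\sum_{e\in E}a_e+d(|V|-1)\;.
\]
A \emph{subgraph} is a set $A\subset E$ together with the set $V(A)$ of endpoints of its edges.
Connected subgraphs are understood to be non-empty, and are called \emph{divergent} if their
degree is at most $0$.

A \emph{Feynman diagram} $\Gamma$ is a graph $G$ with legs numbered $1,\dots,k$, at least one in
each connected component. The $i$th leg is attached to a vertex $v_i$ and carries a
multiindex $q_i$. For a test function $\phi$ on $\bS^k$ and $K\in\CK^-_\infty$, put
\begin{equation}\label{e:Pi}
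(\Pi^K\Gamma)(\phi)=\int_{\bS^V}K^E\,\phi_\Gamma\,dx\;,\qquad
\phi_\Gamma(x)=(D_1^{q_1}\cdots D_k^{q_k}\phi)(x_{v_1},\dots,x_{v_k})\;.
\end{equation}
The empty diagram always has the value $1$ and will not be mentioned again.

\subsection{Consistent valuations}

Every edge $e$, even a loop, has two \emph{half-edges}: an outgoing one at $e_-$ and an incoming one
at $e_+$. The $i$th leg counts as an incoming half-edge at $v_i$. For a half-edge $h$, the operation
$\partial_h^m$ replaces the corresponding label $\ft$ by $\ft^{(m)}$ (or $q_i$ by $q_i+m$), and
multiplies the diagram by $(-1)^{|m|}$ if $h$ is outgoing. In other words, it differentiates one
factor of the integrand in \eqref{e:Pi} with respect to one of its arguments.

A \emph{valuation} $\Pi$ assigns to each diagram with $k$ legs a translation invariant distribution
on $\bS^k$, and is extended linearly. The following are Properties 1--4 of \cite[Sec.~2.1]{Hai}.

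\begin{definition}\label{def:consistent}
A valuation $\Pi$ is \emph{consistent} for $K$ if the following hold.
\begin{itemize}
\item[(P1)] It maps disjoint unions to tensor products and commutes with permutations of the legs.
For connected $\Gamma$, the support of $\Pi\Gamma$ is compact modulo translations.
\item[(P2)] Let $\Gamma$ be connected with $k\ge2$ legs and let $\Gamma'$ be $\Gamma$ without its
last leg. For test functions $\phi$ on $\bS^{k-1}$, the value $(\Pi\Gamma)(\phi\otimes1)$ is
$(\Pi\Gamma')(\phi)$ if $q_k=0$, and $0$ otherwise.
\item[(P3)] Let $\CA$ be a collection of sets of at least two legs each. Assume that for every
divergent connected subgraph $H$ there is an $I\in\CA$ whose legs are all attached to $H$.
If $\phi$ vanishes near the diagonal $\{y: y_i=y_j\ \forall i,j\in I\}$ for every $I\in\CA$, then
the integral in \eqref{e:Pi} converges absolutely and equals $(\Pi\Gamma)(\phi)$.
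\item[(P4)] For every vertex $v$ and $|m|=1$, one has
$\sum_{h\text{ at }v}\Pi\,\partial_h^m\Gamma=0$.
\end{itemize}
\end{definition}

\subsection{The BPHZ character}

A (connected) \emph{vacuum diagram} $(H,v,n)$ consists of a connected graph $H=(W,F)$ with
$F\ne\emptyset$, a root $v\in W$ and a decoration $n\colon W\to\N^d$. Its degree is $\deg H+|n|$ and
its value is
\[
\Pi^K_-(H,v,n)=\int K^F\,p_{v,n}\prod_{w\neq v}dx_w\;,\qquad
p_{v,n}(x)=\prod_{w\in W}(x_w-x_v)^{n(w)}\;.
\]
We use the same formula for a single vertex without edges, where it gives $1$ if $n=0$ and $0$
otherwise.

Let $g$ be a function of vacuum diagrams which vanishes on those of positive degree. Given a
subgraph $A$, choose a root in each of its components. For $n\colon V(A)\to\N^d$, let $g(A,n)$ be the
product of the values of $g$ on these components. Let $\partial A$ be the set of half-edges at
vertices of $V(A)$ that do not belong to edges of $A$. For $\ell\colon\partial A\to\N^d$, let
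$\pi\ell(w)$ be the sum of $\ell$ over the half-edges at $w$. Finally, let $\Gamma/(A,\ell)$ be the
result of applying $\prod_h\partial_h^{\ell(h)}$ to $\Gamma$, signs included, and then shrinking each
component of $A$ to a vertex. The same operation applies to vacuum diagrams, where the
decorations of merged vertices are added. With these conventions, the maps $\Delta$ and
$\Delta^-$ of \cite[Secs~2.2, 2.3]{Hai} give
\begin{align}
(g\otimes\Pi^K)\Delta\Gamma
&=\sum_{A,\ell}\frac{g(A,\pi\ell)}{\ell!}\,\Pi^K\bigl(\Gamma/(A,\ell)\bigr)\;,\label{e:Delta}\\
(g\otimes\Pi^K_-)\Delta^-(H,v,n)
&=\sum_{A,\ell,m}\binom nm\frac{g(A,m+\pi\ell)}{\ell!}\,
\Pi^K_-\bigl((H,v,n-m)/(A,\ell)\bigr)\;.\label{e:Deltam}
\end{align}
Here $A$ runs over all subgraphs, including the empty one, and $m$ over maps $V(A)\to\N^d$.
In \eqref{e:Deltam}, a component of $A$ containing $v$ keeps $v$ as its root.

\begin{definition}\label{def:BPHZ}
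For $K\in\CK^-_\infty$, the \emph{BPHZ character} is the function $g$ as above for which
\eqref{e:Deltam} vanishes whenever $\deg H+|n|\le0$. The \emph{BPHZ valuation} is
$\Pi^K_\BPHZ=(g\otimes\Pi^K)\Delta$.
\end{definition}

The term $A=F$ of \eqref{e:Deltam} is $g(H,v,n)$, and the other terms only evaluate $g$ on
diagrams with fewer edges. The condition therefore determines $g$. We will see that the choice of
roots is immaterial.

\begin{remark}
In \cite[Sec.~2.4]{Hai} the character is written as $\Pi^K_-\hat\CA$. The twisted antipode
$\hat\CA$ is defined there by $\mathcal{M}(\hat\CA\otimes\mathrm{id})\Delta^-=0$ on connected vacuum
diagrams of non-positive degree, with $\mathcal{M}$ the product. Applying the multiplicative map
$\Pi^K_-$ to this identity gives the condition of Definition~\ref{def:BPHZ}, so the two
definitions agree.
\end{remark}

\section{The main theorem and its proof}
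\label{sec:main}

\begin{theorem}\label{thm:main}
The map $K\mapsto\Pi^K_\BPHZ$ extends continuously from $\CK^-_\infty$ to $\CK^-_0$, and
$\Pi^K_\BPHZ$ is consistent for $K$ for every $K\in\CK^-_0$. Moreover, for every diagram $\Gamma$
there is an $N$, and for every compact $Q\subset\bS^k$ a constant $C$, such that
\begin{equation}\label{e:main}
|(\Pi^K_\BPHZ\Gamma)(\phi)|\le C\,\|\phi\|_{\mathcal{C}^N}\prod_{e\in E}|K_e|_N
\end{equation}
for all $K$ and all test functions $\phi$ supported in $Q$.
\end{theorem}

We first rewrite the valuation in a form without decorations, roots or contractions.
We then estimate it, and finally deduce the theorem.

\subsection{Bogoliubov's recursion}

From now on we allow the kernels of different edges to vary independently. Each edge thus
carries a real number $a_e$ and a smooth function $K_e$ whose seminorms \eqref{e:seminorm}, with $a_e$
in place of $\deg\ft$, are finite. It is convenient to allow supports in the ball of radius $2$.

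Let $X_V=\bS^V/\bS$ be the space of configurations modulo translations. We give it the norm
$|x|=\max_{v,w}|x_v-x_w|$ and the Lebesgue measure obtained by fixing the position of one vertex,
no matter which. We identify translation invariant distributions on $\bS^V$ with
distributions on $X_V$ through
\[
u(f)=\scal{u,\bar f}\;,\qquad \bar f(x)=\int_\bS f\bigl((x_v+y)_{v\in V}\bigr)\,dy\;.
\]
Round brackets denote the pairing on $\bS^V$ and angle brackets the pairing on $X_V$.
For $s\in\R$, a distribution on $X_V$ is \emph{local of order $s$} if it is a linear combination of
derivatives of order at most $s$ of the Dirac mass at the origin. For $s<0$ this means that it
is zero. Every linear form on the polynomials of degree at most $s$ is represented by exactly
one such distribution.

\begin{definition}\label{def:U}
To every graph $G=(V,E)$ we associate distributions $c_G$ and
\begin{equation}\label{e:U}
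U_G=\sum_{A\subset E}c_{(V,A)}\,K^{E\setminus A}
\end{equation}
on $X_V$ as follows. We set $c_G=1$ for a single vertex without edges, and
$c_{G_1\sqcup G_2}=c_{G_1}\otimes c_{G_2}$. If $G$ is connected and $E\neq\emptyset$, then $c_G$ is the
local distribution of order $-\deg G$ such that
\begin{equation}\label{e:moments}
\scal{U_G,P}=0\qquad\text{for all polynomials $P$ on $X_V$ of degree at most }-\deg G\;.
\end{equation}
\end{definition}

This is a valid recursion, since $U_G-c_G$ only involves counterterms with fewer edges. To see that
\eqref{e:moments} makes sense, note that $c_{(V,A)}$ is supported where $x_e=0$ for all $e\in A$.
Every term of \eqref{e:U} is therefore supported in
\[
Z_G=\{x:|x_e|\le2\text{ for all }e\in E\}\;,
\]
which is compact in $X_V$ if $G$ is connected. By induction, $c_G$ and $U_G$ are linear in each
$K_e$. Writing $G-e=(V,E\setminus\{e\})$, we also have
\begin{align}
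U_{G_1\sqcup G_2}&=U_{G_1}\otimes U_{G_2}\;,\label{e:union}\\
U_G&=K_e(x_e)\,U_{G-e}\qquad\text{on the open set }\{x_e\neq0\}\;.\label{e:delete}
\end{align}
The first identity is immediate from \eqref{e:U}. For the second, the terms with $e\in A$ vanish on
$\{x_e\ne0\}$ and the others add up to the right hand side.

If $\Gamma$ is a diagram with graph $G$, then $\supp\phi_\Gamma\cap Z_G$ is compact in $\bS^V$,
because every component has a leg. Hence $U_G(\phi_\Gamma)$ is well defined.

\begin{proposition}\label{prop:rep}
For $K\in\CK^-_\infty$ one has $(\Pi^K_\BPHZ\Gamma)(\phi)=U_G(\phi_\Gamma)$.
\end{proposition}

\begin{proof}
Define $g(H,v,n)=\scal{c_H,p_{v,n}}$. This vanishes if $\deg H+|n|>0$, and also if $n(v)\neq0$.
Since $c_H$ is local, Taylor's formula in the variables $x_w-x_v$ gives, for any root $v$,
\[
c_H(f)=\sum_n\frac{g(H,v,n)}{n!}\int_\bS(D^nf)(y,\dots,y)\,dy\;.
\]
Apply this to each component of $A$ in \eqref{e:U}. If $\bS^{V/A}$ denotes the set of configurations
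that are constant on each component of $A$, we obtain
\begin{equation}\label{e:expand}
U_G(f)=\sum_{A\subset E}\ \sum_{j\colon V(A)\to\N^d}\frac{g(A,j)}{j!}
\int_{\bS^{V/A}}D^j\bigl(K^{E\setminus A}f\bigr)\,dx\;.
\end{equation}

Take first $f=\phi_\Gamma$. The Leibniz rule distributes the derivatives at a vertex over the
half-edges of $\partial A$ at that vertex, replacing $D^j/j!$ by
$\sum_{\pi\ell=j}\frac1{\ell!}\prod_h\partial_h^{\ell(h)}$. So \eqref{e:expand} is
\eqref{e:Delta} tested against $\phi$, and it remains to identify $g$.

For this take $G=H$ and $f(x)=\vartheta(x_v)p_{v,n}(x)$, where $\vartheta$ is a test function with
integral $1$, so that $\bar f=p_{v,n}$. No derivative in $x_v$ contributes to \eqref{e:expand},
because $v$ is either a root of $A$ or not a vertex of $A$. When $m(v)=0$ one has
$D^mp_{v,n}/m!=\binom nm p_{v,n-m}$. The Leibniz rule therefore shows that \eqref{e:Deltam} equals
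$\scal{U_H,p_{v,n}}$. By \eqref{e:moments} this vanishes if $\deg H+|n|\le0$, so $g$ is the BPHZ
character, whichever roots were chosen.
\end{proof}

\subsection{A bound at every scale}

We write $\lesssim$ for bounds whose constants depend only on $d$, the graph, the numbers $a_e$
and the number of derivatives involved. Let $B_\lambda$ be the closed ball of radius $\lambda$ around
the origin of $X_V$. For a smooth function $f$ and a distribution $u$ on $X_V$, set
\[
[f]_{\lambda,N}=\max_{j\le N}\lambda^j\sup_{B_\lambda}|D^jf|\;,\qquad
\|u\|_{\lambda,N}=\sup\bigl\{|\scal{u,f}|:\supp f\subset B_\lambda,\ [f]_{\lambda,N}\le1\bigr\}\;.
\]
The Leibniz rule gives $[f_1f_2]_{\lambda,N}\lesssim[f_1]_{\lambda,N}[f_2]_{\lambda,N}$. If
$V=V_1\sqcup V_2$ and $u_i$ is a distribution on $X_{V_i}$, then on $X_V$ one has
\begin{equation}\label{e:tensor}
\|u_1\otimes u_2\|_{\lambda,N_1+N_2}\lesssim\lambda^d\,\|u_1\|_{\lambda,N_1}\|u_2\|_{\lambda,N_2}\;.
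\end{equation}
Indeed, fix $w_i\in V_i$ and identify $X_V$ with $X_{V_1}\times X_{V_2}\times\bS$, the last
coordinate being $z=x_{w_2}-x_{w_1}$. On $B_\lambda$ all three coordinates have norm at most $\lambda$.
To get \eqref{e:tensor}, apply $u_2$, then $u_1$, and integrate over $|z|\le\lambda$.
The factor $\lambda^d$ matches the identity $\deg(G_1\sqcup G_2)=\deg G_1+\deg G_2+d$.

Finally, let $N_G=\sum_{e\in E}\lceil|a_e|\rceil$. This integer is additive under disjoint unions,
does not increase when an edge is deleted, and is at least $-\deg G$.

\begin{proposition}\label{prop:bound}
If no connected subgraph of $G$ has integer degree, then
\[
\|U_G\|_{\lambda,N_G}\lesssim\lambda^{\deg G}\prod_{e\in E}|K_e|_{N_G}
\qquad\text{for all }\lambda>0\;.
\]
\end{proposition}

\begin{proof}
We use induction on $|V|+|E|$. The claim is trivial for a single vertex without edges, and for
disconnected $G$ it follows from \eqref{e:union} and \eqref{e:tensor}. So let $G$ be connected with
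$E\neq\emptyset$. Write $\alpha=\deg G$ and $N=N_G$, and omit $N$ from the two norms just defined.
By linearity we may assume that $|K_e|_N\le1$ for every $e$.

Fix a smooth function $\chi$ on $X_V$ which equals $1$ on $B_{1/2}$ and is supported in $B_1$, and let
$\psi=\chi-\chi(2\,\cdot)$. A subscript denotes rescaling, as in $\psi_\mu(x)=\psi(x/\mu)$. With
$\eps$ and $\mu$ ranging over $2^\Z$, we have the locally finite decomposition
\begin{equation}\label{e:partition}
1=\chi_\eps+\sum_{\mu>\eps}\psi_\mu\;.
\end{equation}

\emph{The annuli.} The support of $\psi$ is compact and misses the origin. Since $G$ is connected,
it is covered by the open sets $\{x_e\neq0\}$. Hence $\psi=\sum_e\psi^e$, with $\psi^e$ smooth
and supported in a compact subset of $B_1\cap\{x_e\neq0\}$. (If $e$ is a loop, then $\psi^e=0$.)
On the support of $\psi^e_\mu$ the length $|x_e|$ is comparable to $\mu$, so that
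$[K_e(x_e)\psi^e_\mu]_\mu\lesssim\mu^{a_e}$. Since $\deg(G-e)=\alpha-a_e$, the identity
\eqref{e:delete} and the induction hypothesis give, for every smooth $f$,
\begin{equation}\label{e:annulus}
|\scal{U_G,\psi_\mu f}|=\Bigl|\sum_{e\in E}\scal{U_{G-e},K_e(x_e)\,\psi^e_\mu f}\Bigr|
\lesssim\mu^\alpha\,[f]_\mu\;.
\end{equation}

\emph{The centre.} With a constant that is allowed to depend on the kernels in any way, one has
\begin{equation}\label{e:centre}
\|U_G\|_\eps=O(\eps^\alpha)\qquad\text{as }\eps\to0\;.
\end{equation}
This holds for each term of \eqref{e:U} separately. Indeed, $[K_e(x_e)]_\eps=O(\eps^{a_e})$:
derivatives of order $j\le a_e$ are $O(\eps^{a_e-j})$ on $B_\eps$ by \eqref{e:seminorm}, and those of
order $j>a_e$ are bounded because $K_e$ is smooth. For connected $H$ we have
$\|c_H\|_{\eps,N_H}=O(\eps^{\deg H})$, since $c_H$ is local of order $-\deg H\le N_H$.
By \eqref{e:tensor} the same bound holds for $H=(V,A)$, and the exponents add up to $\alpha$.

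\emph{The sum.} Let $f$ be supported in $B_\lambda$ with $[f]_\lambda\le1$. Set
$r=\max(0,\lceil-\alpha\rceil)\le N$ and let $P$ be the Taylor polynomial of $f$ at the origin
containing the terms of degree less than $r$. As $\alpha$ is not an integer, we have $\alpha+r>0$,
and either $P=0$ or $\alpha+r-1<0$. In particular $\scal{U_G,f}=\scal{U_G,f-P}$ by
\eqref{e:moments}. Moreover,
\begin{equation}\label{e:Taylor}
[f-P]_\mu\lesssim(\mu/\lambda)^r\quad(\mu\le4\lambda)\;,\qquad
[P]_\mu\lesssim(\mu/\lambda)^{r-1}\quad(\mu>4\lambda)\;.
\end{equation}
For the first bound, use Taylor's theorem for derivatives of order $j<r$, and
$|D^j(f-P)|=|D^jf|\le\lambda^{-j}$ for $r\le j\le N$. The second follows from
$|D^jf(0)|\le\lambda^{-j}$.

Now insert \eqref{e:partition} into $\scal{U_G,f-P}$. By \eqref{e:centre} and \eqref{e:Taylor}, the
term containing $\chi_\eps$ is $O(\eps^{\alpha+r})$, so it disappears as $\eps\to0$. For
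$\mu>4\lambda$ we have $\psi_\mu f=0$. Thus \eqref{e:annulus} and \eqref{e:Taylor} yield
\[
|\scal{U_G,f}|\lesssim\sum_{\mu\le4\lambda}\mu^\alpha(\mu/\lambda)^r
+\mathbf{1}_{P\neq0}\sum_{\mu>4\lambda}\mu^\alpha(\mu/\lambda)^{r-1}\lesssim\lambda^\alpha\;,
\]
both series being geometric and convergent.
\end{proof}

\begin{remark}
Naive power counting can fail for $\Pi^K_\BPHZ\Gamma$ when $\phi$ is rescaled, as noted in
\cite[Sec.~3.2]{Hai}. There is no conflict with Proposition~\ref{prop:bound}. A test function on
$X_V$ confines all the vertices to a small region, while $\phi$ confines only those that carry legs.
This is why the induction is carried out on $U_G$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Continuity.} Replace every $a_e$ by $a_e-\kappa$. If $\kappa>0$ is small enough, then for each
of the finitely many connected subgraphs $H$ of $G$ the degree becomes a non-integer, while
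$\lfloor-\deg H\rfloor$ stays the same. So $U_G$ is unchanged and Proposition~\ref{prop:bound}
applies to it. The seminorms of the kernels grow by a factor of at most $2^\kappa$.

Choose a test function $\theta$ on $\bS^V$ which equals $1$ near the compact set of those
$x\in Z_G$ with $(x_{v_1},\dots,x_{v_k})\in Q$. Then
$U_G(\phi_\Gamma)=\scal{U_G,\overline{\theta\phi_\Gamma}}$ for $\phi$ supported in $Q$.
Proposition~\ref{prop:bound}, used with one sufficiently large $\lambda$, gives
\begin{equation}\label{e:multi}
|U_G(\phi_\Gamma)|\le C\,\|\phi\|_{\mathcal{C}^N}\prod_{e\in E}|K_e|_N\;,
\end{equation}
with $N$ depending only on $\Gamma$. By Proposition~\ref{prop:rep} this is \eqref{e:main} for smooth
$K$. Since $U_G$ is linear in each $K_e$, changing the kernels one edge at a time in \eqref{e:multi}
shows that
\[
|(\Pi^K_\BPHZ\Gamma-\Pi^{\tilde K}_\BPHZ\Gamma)(\phi)|\le C\,\|\phi\|_{\mathcal{C}^N}
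\sum_{e\in E}|K_e-\tilde K_e|_N\prod_{e'\neq e}\bigl(|K_{e'}|_N+|\tilde K_{e'}|_N\bigr)\;.
\]
The valuation therefore has a unique continuous extension to $\CK^-_0$, which still satisfies
\eqref{e:main}.

\medskip\noindent
\emph{Properties \textup{(P1)} and \textup{(P2)}.} For smooth $K$ these are read off from
Proposition~\ref{prop:rep}, since $U_G$ satisfies \eqref{e:union}, is supported in $Z_G$, and does
not depend on the legs. They pass to the limit because $Z_G$ does not depend on $K$.

\medskip\noindent
\emph{Property \textup{(P3)}.} Let $\phi$ be as in (P3) and let the kernels be smooth. If
$A\neq\emptyset$ and $c_{(V,A)}\neq0$, then $A$ has a divergent component. All its vertices coincide on
the support of $c_{(V,A)}$, so $\phi_\Gamma$ vanishes near that support. Only $A=\emptyset$
contributes to \eqref{e:U}, whence
\begin{equation}\label{e:bare}
U_G(\phi_\Gamma)=\int_{\bS^V}K^E\,\phi_\Gamma\,dx\;.
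\end{equation}
We have to extend this to $K\in\CK^-_0$. If $G$ has a loop $e$ there is nothing to do, as the
integrand is always zero: either $a_e>0$ and $K_e(0)=0$, or the loop is divergent and
$\phi_\Gamma=0$. Otherwise all $x_e$ are non-zero almost everywhere. By dominated convergence it
then suffices to show that $\prod_e|x_e|^{a_e}\mathbf{1}_{|x_e|\le1}$ is integrable over
$\supp\phi_\Gamma$.

Let $\rho$ be a smooth, radially decreasing function on $\bS$ which equals $1$ on the unit ball and is
supported in the ball of radius $2$. For $\eps\in(0,1)$, the kernels
$|z|^{a_e}(\rho(z)-\rho(z/\eps))$ are smooth and non-negative, and their seminorms are bounded
uniformly in $\eps$. Use \eqref{e:bare} with these kernels, with all $q_i$ set to $0$, and with a
non-negative test function which equals $1$ on $\supp\phi$ and vanishes near the diagonals in (P3).
By \eqref{e:multi} the resulting integrals are bounded uniformly in $\eps$, and Fatou's lemma gives the
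required integrability.

\medskip\noindent
\emph{Property \textup{(P4)}.} By continuity we may take $K$ smooth. Fix $v$ and $m$ with $|m|=1$,
let $D$ be the derivative in $x_v$ in the direction $m$, and set
\[
c'_G=Dc_G-\sum_hc_{\partial_h^mG}\;,\qquad U'_G=DU_G-\sum_hU_{\partial_h^mG}\;.
\]
The sums run over the half-edges at $v$ other than legs, and the sign in $\partial_h^m$ is taken
outside. We claim that $c'_G=U'_G=0$. When $D$ is applied to \eqref{e:U}, the terms in which it hits
$K^{E\setminus A}$ cancel those in which $h$ belongs to an edge outside $A$. This leaves
\[
U'_G=\sum_{A\subset E}c'_{(V,A)}\,K^{E\setminus A}\;,
\]
so it is enough to prove that $c'_G=0$, which we do by induction on $|E|$. Since $c'_G$ has $c'_H$ as a
tensor factor, where $H$ is the component of $v$, we may assume that $G$ is connected. If
$E=\emptyset$, then $c'_G=D1=0$. Otherwise the induction hypothesis gives $U'_G=c'_G$. The right
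hand side is local of order $1-\deg G$. By \eqref{e:moments}, applied to $G$ and to the graphs
$\partial_h^mG$ of degree $\deg G-1$, the left hand side annihilates all polynomials of degree at
most $1-\deg G$. Hence both vanish.

Testing $U'_G=0$ against $\phi_\Gamma$ gives
$U_G(D\phi_\Gamma)+\sum_hU_{\partial_h^mG}(\phi_\Gamma)=0$. As $D\phi_\Gamma$ is the sum of
$\phi_{\partial_h^m\Gamma}$ over the legs $h$ at $v$, this is (P4), and the theorem is proved.
\qed

\end{document}
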